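\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\bR{{\mathbb{R}}}
\newcommand\cK{{\mathcal{K}}}
\newcommand\cX{{\mathcal{X}}}
\newcommand\cR{{\mathcal{R}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A two-point maximum principle for fronts]{Convergence to an asymptotic traveling wave in a time-fractional Amari model by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider fronts in the Amari neural field equation with a Caputo time derivative and a Heaviside firing rate.
Ishii recently showed that strictly decreasing front-like data generate a unique global front solution, which converges to an asymptotic traveling wave.
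We give a short, self-contained proof under the same assumptions.
The main step is to compare the increments of the threshold location with a strictly concave function of the time lag.
This gives the speed and the limiting profile together, for every sign of the speed.
It needs no monotonicity of the threshold location, no compactness of its translates, and no classification of entire solutions.
We also simplify the construction of the front and the proof that the wave is unique.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Neural field equations with a fractional time derivative model the spread of activity in tissue whose response depends on its whole history.
A basic example, derived from the model of Amari \cite{Amari} and introduced in \cite{Gonzalez}, is
\begin{equation}\label{eq:main}
\partial^{\alpha}_{t} u(t,x) = \int_{\bR} K(x-y) H(u(t,y)-u_T)\,dy - u(t,x) \quad (t>0,\ x\in\bR). \tag{TfA}
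\end{equation}
In this equation $K$ is the connectivity kernel, $u_T$ is the firing threshold, and $H$ is the Heaviside function, with any value $H(0)\in[0,1]$.
The Caputo derivative of order $\alpha\in(0,1)$ is
\[
\partial^{\alpha}_{t} u(t,x):=\int_0^t k_\alpha(t-s)\,\partial_s u(s,x)\,ds,
\qquad k_\alpha(s):=\frac{s^{-\alpha}}{\Gamma(1-\alpha)}.
\]

Because the memory starts at $t=0$, Equation~\eqref{eq:main} is not invariant under time translations, and substituting $\phi(x-ct)$ does not give an equation for $\phi$ alone.
If the memory is formally extended to the infinite past, one obtains
\begin{equation}\label{eq:atw}
D^\alpha_{c}\phi(z)+\phi(z) = \int_{\bR} K(z-y)H(\phi(y)-u_T)\,dy, \tag{ATW}
\end{equation}
where
\[
D^\alpha_c\phi(z):=-c\int_0^{\infty}k_\alpha(s)\,\phi'(z+cs)\,ds\qquad(c\in\bR).
\]
Solutions of \eqref{eq:atw} are known as asymptotic traveling waves.
Whether such waves describe actual solutions is a separate question.
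For time-fractional bistable reaction-diffusion equations it is stated as open in \cite{KI}.

For Equation~\eqref{eq:main}, the question was answered by Hiroshi Ishii \cite{Ishii}.
As in the interface approach to the classical model (see, e.g., \cite{FK}), he reduced the problem to an equation for the point $x^*(t)$ at which $u(t,\cdot)$ crosses the threshold.
Convergence to the wave with speed $c^*$ then follows once one knows that
\begin{equation}\label{eq:goal}
\lim_{t\to+\infty}\ \sup_{0\le r\le L}|x^*(t)-x^*(t-r)-c^*r|=0\qquad(L>0).
\end{equation}
The proof of \eqref{eq:goal} in \cite[Proposition~3.12 and Lemmas~3.14--3.16]{Ishii}, the only one known to us, has four stages.
Barriers determine the mean speed.
A fractional Gr\"onwall argument shows that $x^*$ is monotone.
Helly's theorem and an exclusion of jumps then produce limits of the translates of $x^*$.
Finally, these limits are shown to be linear, which takes a second passage to the limit.

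The purpose of this paper is to replace the four stages by one direct argument.
With $y(t)=x^*(t)-c^*t$, we look at pairs of large times that nearly maximize
\[
|y(t)-y(s)|-\eps\bigl(t-s+\sqrt{t-s}\,\bigr)\qquad(s\le t).
\]
Suppose that the maximal value does not tend to zero.
If $t$ and $s$ are far apart, the linear term forces the recent speed at time $t$ to differ from $c^*$ by at least $\eps$, which the threshold equation forbids.
If they stay at bounded distance, the recent increments at $t$ and at $s$ are strictly ordered, so the equation cannot hold at both times.
We take limits only of sequences of numbers, and we need no a priori estimate on $x^*$.

Doubling the variables with a concave penalty is a well-known technique.
It goes back to Kruzhkov \cite{Kruzhkov} and to Hitoshi Ishii and Lions \cite{IL}, and nonlocal versions appear in \cite{AC,BCCI}.
Closest in spirit is \cite{BQT}, where a penalty with a small coefficient yields nonlocal Liouville theorems.
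We apply the idea in the time variable and use no result from these papers.
Extremal increments and the positivity of $K$ near the origin are also exploited in \cite[Lemmas~3.15 and~3.16]{Ishii}, where the lag $t-s$ is fixed.
The simplification comes from optimizing over the lag as well.

We reprove the other two main theorems of \cite{Ishii} too, so that nothing from that paper is assumed.
We keep its reduction to the threshold location, its fixed-point map with the associated Lipschitz estimate, its formula for the profile, and its passage from \eqref{eq:goal} to convergence.
An affine barrier lets us construct the front by the contraction principle instead of Schauder's theorem.
Uniqueness of the wave is read off from a convolution form of \eqref{eq:atw}, which makes a strong maximum principle unnecessary.

Section~\ref{sec:main} contains the statements.
Section~\ref{sec:global} constructs the front and proves \eqref{eq:goal}; the central argument is Proposition~\ref{prop:two}.
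The wave is treated in Section~\ref{sec:atw} and convergence in Section~\ref{sec:convergence}.
Section~\ref{sec:dis} comments on the scope of the method.

\section{Main results}\label{sec:main}

Our hypotheses and notions of solution are those of \cite{Ishii}.
We write $BC(\bR)$ for the bounded continuous functions, and $BC^1(\bR)$ for those whose derivative also lies in $BC(\bR)$.
The kernel, the threshold and the initial datum are subject to
\begin{gather}
K\in L^1(\bR)\cap BC(\bR),\qquad K\ge0,\qquad K(0)>0,\qquad K\text{ is even},\tag{K}\label{K}\\
0<u_T<\kappa:=\int_\bR K(y)\,dy,\tag{B}\label{B}\\
u_0\in C^1(\bR),\quad u_0'<0,\quad u_0(0)=u_T,\quad u_0(-\infty)=\kappa,\quad u_0(+\infty)=0.\tag{I}\label{I}
\end{gather}
Using the Mittag--Leffler function $E_{\alpha,\beta}(z)=\sum_{n\ge0}z^n/\Gamma(\alpha n+\beta)$, put
\[
f_\alpha(t):=E_{\alpha,1}(-t^\alpha),\qquad
g_\alpha(t):=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha),\qquad
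\cK(x):=\int_x^{\infty}K(y)\,dy.
\]

\begin{definition}
A \textbf{front solution} of \eqref{eq:main} with initial datum $u_0$ is a function $u\in C([0,+\infty)\times\bR)$ with two properties.
It is a mild solution, that is,
\[
u(t,x)=f_\alpha(t)u_0(x)+\int_0^t g_\alpha(t-s)\int_\bR K(x-y)H(u(s,y)-u_T)\,dy\,ds,
\]
and there is $x^*\in C[0,+\infty)$, called the \textbf{threshold location}, such that
\[
\operatorname{sgn}\bigl(u(t,x)-u_T\bigr)=\operatorname{sgn}\bigl(x^*(t)-x\bigr)\qquad(t\ge0,\ x\in\bR).
\]
\end{definition}

For $z,c\in\bR$, let
\[
\phi(z;c):=\int_0^{\infty}g_\alpha(r)\cK(z+cr)\,dr,\qquad G_\alpha(c):=\phi(0;c).
\]
We check in Section~\ref{subsec:rep} that exactly one $c^*\in\bR$ satisfies
\begin{equation}\label{S}
G_\alpha(c^*)=u_T,\tag{S}
\end{equation}
and that $c^*=0$ if and only if $\kappa=2u_T$.

The three theorems below are Theorems~2.2, 2.4 and~2.5 of \cite{Ishii}.
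The first concerns the Cauchy problem.

\begin{theorem}\label{thm:global}
Assume \eqref{K}, \eqref{B} and \eqref{I}.
Then \eqref{eq:main} has exactly one front solution with initial datum $u_0$.
For each $t\ge0$ we have $u(t,-\infty)=\kappa$ and $u(t,+\infty)=0$.
Furthermore,
\[
\lim_{t\to+0}\frac{x^*(t)}{t^\alpha}=-\frac{\kappa-2u_T}{2u_0'(0)\Gamma(1+\alpha)},
\qquad
\lim_{t\to+\infty}\frac{x^*(t)}{t}=c^*.
\]
\end{theorem}

The second concerns the profile equation.

\begin{definition}
An \textbf{asymptotic traveling wave} is a solution $(c,\psi)\in\bR\times BC^1(\bR)$ of \eqref{eq:atw}.
\end{definition}

\begin{theorem}\label{thm:atw}
Assume \eqref{K} and \eqref{B}.
Then $(c^*,\phi(\,\cdot\,;c^*))$ is an asymptotic traveling wave.
Its profile is non-increasing, with limits $\kappa$ at $-\infty$ and $0$ at $+\infty$.
If $\kappa\ne2u_T$, then every asymptotic traveling wave $(c,\psi)$ with these limits has $c=c^*$ and $\psi=\phi(\,\cdot-z_0;c^*)$ for some $z_0\in\bR$.
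\end{theorem}

The third, which is the principal one, links the two problems.

\begin{theorem}\label{thm:converge}
Assume \eqref{K}, \eqref{B} and \eqref{I}.
Then the front solution satisfies
\[
\lim_{t\to+\infty}\ \sup_{z\in\bR}\,|u(t,x^*(t)+z)-\phi(z;c^*)|=0.
\]
\end{theorem}

\section{Global front solutions and their threshold location}\label{sec:global}

Conditions \eqref{K}, \eqref{B} and \eqref{I} are in force in this section.
We derive the equation for $x^*$, solve it, and then study the increments of the solution.

\subsection{Reduction to a nonlinear Volterra equation}\label{subsec:rep}

We need the following classical facts.

\begin{lemma}\label{lem:ML}
The functions $f_\alpha$ and $g_\alpha$ are positive and continuous on $[0,+\infty)$ and $(0,+\infty)$, respectively. In addition:
\begin{itemize}
\item[(i)] $f_\alpha(t)=\int_t^{\infty}g_\alpha(r)\,dr$ and $f_\alpha(0)=1$;
\item[(ii)] $t^{-\alpha}(1-f_\alpha(t))\to1/\Gamma(1+\alpha)$ as $t\to+0$;
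\item[(iii)] $\int_0^t k_\alpha(t-r)g_\alpha(r)\,dr=f_\alpha(t)$ for $t>0$.
\end{itemize}
\end{lemma}

Positivity comes from the complete monotonicity of $x\mapsto E_{\alpha,1}(-x)$ \cite{Pollard}, and $f_\alpha(+\infty)=0$ is in \cite[Section~6]{HMS}.
The rest is obtained by differentiating or integrating the series term by term.

By \eqref{K}, the function $\cK$ is non-increasing from $\kappa$ to $0$, has Lipschitz constant $\|K\|_\infty$, and satisfies
\begin{equation}\label{eq:sym}
\cK(-x)=\kappa-\cK(x).
\end{equation}
By dominated convergence, $G_\alpha$ is continuous, with $G_\alpha(-\infty)=\kappa$ and $G_\alpha(+\infty)=0$.
It is strictly decreasing, because for $c_1<c_2$ the inequality $\cK(c_1r)\ge\cK(c_2r)$ is strict for small $r>0$.
Since $G_\alpha(0)=\kappa/2$, our claims about \eqref{S} follow.

For a continuous function $\xi$ on $[0,T]$ or on $[0,+\infty)$, set
\[
U(t,x;\xi):=f_\alpha(t)u_0(x)+\int_0^tg_\alpha(r)\cK\bigl(x-\xi(t-r)\bigr)\,dr.
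\]
Dominated convergence shows that $U$ is continuous in $(t,x)$ and that
\begin{equation}\label{eq:U}
U(t,-\infty;\xi)=\kappa,\qquad U(t,+\infty;\xi)=0,\qquad \partial_xU(t,x;\xi)\le f_\alpha(t)u_0'(x)<0.
\end{equation}
We have $\int_{-\infty}^{b}K(x-y)\,dy=\cK(x-b)$ for every $b$.
Hence a front solution satisfies $u=U(\cdot,\cdot\,;x^*)$, and its threshold location solves
\begin{equation}\label{eq:V}
u_T=f_\alpha(t)u_0(x^*(t))+\int_0^tg_\alpha(r)\cK\bigl(x^*(t)-x^*(t-r)\bigr)\,dr\qquad(t\ge0).
\end{equation}
Conversely, if $x^*$ is a continuous solution of \eqref{eq:V}, then $U(\cdot,\cdot\,;x^*)$ is a front solution, because it is strictly decreasing in $x$.
At $t=0$, Equation~\eqref{eq:V} says that $x^*(0)=0$.

\subsection{Unique solvability of the threshold equation}

\begin{proposition}\label{prop:exist}
Equation~\eqref{eq:V} has exactly one solution in $C[0,+\infty)$.
\end{proposition}

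\begin{proof}
It is enough to prove this on $[0,T]$ for each $T>0$.
For $\xi\in C[0,T]$, let $\Phi\xi(t)$ be the unique root $x$ of $U(t,x;\xi)=u_T$.
The conditions $\Phi\xi(t)<x$ and $\Phi\xi(t)>x$ mean $U(t,x;\xi)<u_T$ and $U(t,x;\xi)>u_T$.
Both are open conditions on $t$, so $\Phi\xi$ is continuous.
The solutions of \eqref{eq:V} on $[0,T]$ are the fixed points of $\Phi$.

Let $\cX_R$ be the set of $\xi\in C[0,T]$ with $|\xi(t)|\le R(1+t)$ for all $t$.
If $R$ is large, the monotonicity of $u_0$ and $\cK$, together with \eqref{eq:sym}, gives for all $\xi\in\cX_R$
\begin{align*}
U(t,R(1+t);\xi)&\le u_0(R)+G_\alpha(R)<u_T,\\
\kappa-U(t,-R(1+t);\xi)&\le \kappa-u_0(-R)+G_\alpha(R)<\kappa-u_T.
\end{align*}
Thus $\Phi$ maps $\cX_R$ into itself.

Put $\mu:=f_\alpha(T)\min_{|x|\le R(1+T)}|u_0'(x)|>0$.
For $\xi_1,\xi_2\in\cX_R$ and $x_j:=\Phi\xi_j(t)$, we deduce from \eqref{eq:U} that
\begin{align*}
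\mu|x_1-x_2|&\le|U(t,x_1;\xi_1)-U(t,x_2;\xi_1)|=|U(t,x_2;\xi_2)-U(t,x_2;\xi_1)|\\
&\le\|K\|_\infty\int_0^tg_\alpha(r)\,|\xi_1(t-r)-\xi_2(t-r)|\,dr.
\end{align*}
In Bielecki's weighted norm $\max_{t}e^{-\lambda t}|\xi(t)|$, the map $\Phi$ therefore has Lipschitz constant at most $\mu^{-1}\|K\|_\infty\int_0^\infty g_\alpha(r)e^{-\lambda r}\,dr$, which is less than $1$ for large $\lambda$.
So $\Phi$ has exactly one fixed point in $\cX_R$.
Uniqueness in $C[0,T]$ follows, since any two of its elements lie in $\cX_R$ for large $R$.
\end{proof}

\subsection{Threshold increments and the two-point maximum principle}

The next proposition is the core of the paper.
It applies to any continuous function that satisfies the threshold equation asymptotically.

\begin{proposition}\label{prop:two}
Let $c\in\bR$, and let $y\in C(\bR)$ vanish on $(-\infty,0]$.
Suppose that
\begin{equation}\label{eq:hyp}
F(t):=\int_0^{\infty}g_\alpha(r)\cK\bigl(cr+y(t)-y(t-r)\bigr)\,dr\longrightarrow G_\alpha(c)\qquad(t\to+\infty).
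\end{equation}
Then $\sup_{0\le r\le L}|y(t)-y(t-r)|\to0$ as $t\to+\infty$, for every $L>0$.
\end{proposition}

\begin{proof}
Fix $\eps>0$.
The function $\omega(d):=\eps(d+\sqrt d\,)$ is strictly concave, and
\begin{equation}\label{eq:omega}
\eps r\le\omega(d+r)-\omega(d)\le\omega(r)\qquad(d,r\ge0).
\end{equation}
Define
\[
M(t):=\max_{d\ge0}\bigl\{|y(t)-y(t-d)|-\omega(d)\bigr\}\ge0\qquad(t\ge0).
\]
For $t\le T$ only lags $d\le T$ compete, so the maximum is attained and $M$ is continuous.
The supremum in the statement is at most $M(t)+\omega(L)$.
As $\eps$ is arbitrary, it suffices to prove $M(t)\to0$.
Suppose instead that $S:=\limsup_{t\to+\infty}M(t)\in(0,+\infty]$.

\smallskip
\noindent\textbf{Step 1: Extremal pairs.}
Choose $t_n\to+\infty$ such that
\[
M(t_n)\to S,\qquad \delta_n:=\max_{[t_n/2,\,t_n]}M-M(t_n)\to0.
\]
If $S$ is finite, the first property implies the second.
If $S=+\infty$, let $t_n$ maximize $M$ on $[0,n]$.

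Let $d_n$ be a lag attaining $M(t_n)$, and put $s_n:=t_n-d_n$.
Along a subsequence, $d_n\to d\in[0,+\infty]$ and $y(t_n)-y(s_n)$ has a fixed sign.
By \eqref{eq:sym}, replacing $(c,y)$ by $(-c,-y)$ preserves \eqref{eq:hyp}.
We may therefore assume that
\[
y(t_n)-y(s_n)-\omega(d_n)=M(t_n).
\]
Whenever $\max\{t,s\}\in[t_n/2,t_n]$, the definitions of $M$ and $\delta_n$ now give
\[
y(t)-y(s)-\omega(|t-s|)\le y(t_n)-y(s_n)-\omega(d_n)+\delta_n.
\]
For $0\le r\le t_n/2$, take $(t,s)$ equal to $(t_n-r,s_n-r)$, $(t_n-r,s_n)$ and $(t_n,s_n-r)$ in turn.
In terms of the increments
\[
a_n(r):=y(t_n)-y(t_n-r),\qquad b_n(r):=y(s_n)-y(s_n-r),
\]
the three inequalities read
\begin{align}
a_n(r)&\ge b_n(r)-\delta_n,\label{eq:ab}\\
a_n(r)&\ge\omega(d_n)-\omega(|d_n-r|)-\delta_n,\label{eq:a}\\
b_n(r)&\le\omega(d_n+r)-\omega(d_n)+\delta_n.\label{eq:b}
\end{align}

\smallskip
\noindent\textbf{Step 2: Unbounded lags.}
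Suppose that $d=+\infty$.
By \eqref{eq:a} and \eqref{eq:omega}, $\liminf_n a_n(r)\ge\eps r$ for each $r>0$.
Since $\cK$ is bounded, continuous and non-increasing, Fatou's lemma gives
\[
G_\alpha(c)=\lim_{n\to\infty}F(t_n)\le G_\alpha(c+\eps).
\]
This is impossible, as $G_\alpha$ is strictly decreasing.

\smallskip
\noindent\textbf{Step 3: Bounded lags.}
Suppose that $d<+\infty$, so that $s_n\to+\infty$.
Let $h_n:=0$ if $d>0$, and $h_n:=d_n$ if $d=0$.
Set
\[
A_n(r):=cr+a_n(r+h_n),\qquad B_n(r):=cr+b_n(r).
\]
Then $\int_0^\infty g_\alpha\,\cK(B_n)\,dr=F(s_n)$.
Shifting $r$ by $h_n$ shows that $\int_0^\infty g_\alpha\,\cK(A_n)\,dr$ differs from $F(t_n)$ by at most
\[
\kappa\int_0^{h_n}g_\alpha(r)\,dr+\kappa\|g_\alpha(\cdot+h_n)-g_\alpha\|_{L^1(0,\infty)}+\|K\|_\infty|c|h_n,
\]
which tends to zero because $h_n\to0$.
Hence \eqref{eq:hyp} implies
\begin{equation}\label{eq:zero}
\int_0^\infty g_\alpha(r)W_n(r)\,dr\longrightarrow0,\qquad\text{where }\ W_n(r):=\int_{B_n(r)}^{A_n(r)}K(x)\,dx.
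\end{equation}

We claim that $\gamma(r):=\liminf_n(A_n(r)-B_n(r))$ is nonnegative for all $r>0$ and positive for small $r>0$.
If $d=0$, then $A_n(r)-B_n(r)=y(t_n)-y(s_n)\ge M(t_n)$, so $\gamma(r)\ge S$.
If $d>0$, then $\gamma\ge0$ by \eqref{eq:ab}, while \eqref{eq:a}, \eqref{eq:b} and strict concavity give
\[
\gamma(r)\ge2\omega(d)-\omega(d-r)-\omega(d+r)>0\qquad(0<r<d).
\]
This proves the claim.
As $K$ is bounded and nonnegative, it follows that $\liminf_nW_n(r)\ge0$ for all $r>0$.

To get a strict inequality, choose $\eta>0$ with $K\ge K(0)/2$ on $[-2\eta,2\eta]$.
By \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:omega},
\[
A_n(r)\ge cr-\omega(r+h_n)-\delta_n,\qquad B_n(r)\le cr+\omega(r)+\delta_n
\]
for large $n$.
Thus, for small $r>0$ and large $n$, the interval $[B_n(r),A_n(r)]$ meets $[-\eta,\eta]$.
Either it is contained in $[-2\eta,2\eta]$, or it shares with it a segment of length $\eta$.
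For such $r$ we obtain
\[
\liminf_{n\to\infty}W_n(r)\ge\tfrac12K(0)\min\{\gamma(r),\eta\}>0.
\]
Since $W_n\ge-\kappa$, Fatou's lemma now contradicts \eqref{eq:zero}.
Every value of $d$ has been excluded, so $M(t)\to0$.
\end{proof}

\subsection{Behavior of the threshold location for small and large times}\label{subsec:asym}

\begin{proof}[Proof of \eqref{eq:goal} and Theorem~\ref{thm:global}]
Existence, uniqueness and the limits as $x\to\pm\infty$ follow from Section~\ref{subsec:rep} and Proposition~\ref{prop:exist}.

For large times, let $y(t):=x^*(t)-c^*t$ for $t\ge0$ and $y(t):=0$ for $t<0$, and take $c=c^*$ in \eqref{eq:hyp}.
By \eqref{eq:V} and \eqref{S},
\[
F(t)-G_\alpha(c^*)=\int_t^\infty g_\alpha(r)\cK(c^*r+y(t))\,dr-f_\alpha(t)u_0(x^*(t)).
\]
Both terms on the right lie in $[0,\kappa f_\alpha(t)]$ and so tend to zero.
Proposition~\ref{prop:two} therefore gives \eqref{eq:goal}.
In particular $e_j:=\sup_{0\le r\le1}|y(j)-y(j-r)|\to0$.
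Hence $|y(t)|\le2\sum_{j=1}^{\lceil t\rceil}e_j=o(t)$, that is, $x^*(t)/t\to c^*$.

For small times, rewrite \eqref{eq:V} as
\[
f_\alpha(t)\bigl(u_T-u_0(x^*(t))\bigr)=\int_0^tg_\alpha(r)\bigl[\cK\bigl(x^*(t)-x^*(t-r)\bigr)-u_T\bigr]\,dr.
\]
Since $x^*(t)\to0$ as $t\to+0$, this identity takes the form
\[
\bigl(-u_0'(0)+o(1)\bigr)x^*(t)=\bigl(1-f_\alpha(t)\bigr)\Bigl(\frac\kappa2-u_T+o(1)\Bigr).
\]
The limit of $x^*(t)/t^\alpha$ now follows from Lemma~\ref{lem:ML}~(ii).
\end{proof}

\section{Existence and uniqueness of the asymptotic traveling wave}\label{sec:atw}

Here we assume \eqref{K} and \eqref{B}.
As is customary for the classical model (see, e.g., \cite{EM}), we invert the linear part of the profile equation.
For $h\in BC(\bR)$, let
\[
\cR_ch(z):=\int_0^\infty g_\alpha(r)h(z+cr)\,dr.
\]
This operator does not increase the supremum norm, and it commutes with differentiation on $BC^1(\bR)$.

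\begin{lemma}\label{lem:inverse}
For $c\in\bR$ and $\psi\in BC^1(\bR)$, we have $D_c^\alpha\psi\in BC(\bR)$ and
\[
(D^\alpha_c+1)\cR_c\psi=\cR_c(D^\alpha_c+1)\psi=\psi.
\]
\end{lemma}

\begin{proof}
An integration by parts shows that
\begin{equation}\label{eq:tail}
\Bigl|c\int_N^\infty k_\alpha(s)\psi'(z+cs)\,ds\Bigr|\le2\|\psi\|_\infty k_\alpha(N)\qquad(N>0).
\end{equation}
So the improper integral defining $D_c^\alpha\psi$ converges uniformly in $z$, and $D_c^\alpha\psi\in BC(\bR)$.
Its truncations commute with $\cR_c$ by Fubini's theorem, and the first equality follows.

Now fix $z$ and put $v(s):=\psi(z+cs)$.
For $0<r<N$, the bound \eqref{eq:tail} gives
\[
\Bigl|D_c^\alpha\psi(z+cr)+\int_r^Nk_\alpha(s-r)v'(s)\,ds\Bigr|\le2\|\psi\|_\infty k_\alpha(N-r).
\]
We multiply by $g_\alpha(r)$, integrate over $(0,N)$, and use Lemma~\ref{lem:ML}~(iii) on both sides.
This yields
\begin{align*}
\int_0^Ng_\alpha(r)D_c^\alpha\psi(z+cr)\,dr
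&=-\int_0^Nf_\alpha(s)v'(s)\,ds+O(f_\alpha(N))\\
&=v(0)-\int_0^Ng_\alpha(s)v(s)\,ds+O(f_\alpha(N)).
\end{align*}
Letting $N\to+\infty$, we find $\cR_cD_c^\alpha\psi=\psi-\cR_c\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atw}]
The function $\phi(\,\cdot\,;c)=\cR_c\cK$ lies in $BC^1(\bR)$, and it has the stated limits by dominated convergence.
Its derivative is $-J_c$, where $J_c:=\cR_cK\ge0$.
Since $K$ is positive near the origin,
\begin{equation}\label{eq:J}
J_c(0)>0\ \text{ for all }c,\qquad J_c(z)>0\ \text{ if }c\ne0\text{ and }cz\le0.
\end{equation}
In particular, $\phi(z;c^*)-u_T$ has the sign of $-z$.
For this profile the right-hand side of \eqref{eq:atw} is thus $\cK$, and so is the left-hand side, by Lemma~\ref{lem:inverse}.

Conversely, let $(c,\psi)$ be a wave with the stated limits, and put $\chi:=H(\psi-u_T)$.
Applying $\cR_c$ to \eqref{eq:atw} gives $\psi=J_c*\chi$.
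Let $z_l$ and $z_r$ be the smallest and largest roots of $\psi=u_T$.
Then $\chi=1$ on $(-\infty,z_l)$ and $\chi=0$ on $(z_r,+\infty)$, so that
\begin{align}
\psi(z)&=\phi(z-z_l;c)+\int_{z_l}^{\infty}J_c(z-y)\chi(y)\,dy,\label{eq:left}\\
\psi(z)&=\phi(z-z_r;c)-\int_{-\infty}^{z_r}J_c(z-y)(1-\chi(y))\,dy.\label{eq:right}
\end{align}
Taking $z=z_l$ in \eqref{eq:left} and $z=z_r$ in \eqref{eq:right}, we get $G_\alpha(c)\le u_T\le G_\alpha(c)$.
Hence $c=c^*$, and the two integrals vanish at these respective points.

If $\kappa\ne2u_T$, then $c\ne0$.
When $c>0$, \eqref{eq:J} forces $\chi=0$ almost everywhere on $(z_l,+\infty)$, and \eqref{eq:left} becomes $\psi=\phi(\,\cdot-z_l;c^*)$.
When $c<0$, it forces $\chi=1$ almost everywhere on $(-\infty,z_r)$, and \eqref{eq:right} becomes $\psi=\phi(\,\cdot-z_r;c^*)$.
\end{proof}

\section{Convergence to the asymptotic traveling wave}\label{sec:convergence}

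\begin{proof}[Proof of Theorem~\ref{thm:converge}]
From $u=U(\cdot,\cdot\,;x^*)$ we have
\[
u(t,x^*(t)+z)=f_\alpha(t)u_0(x^*(t)+z)+\int_0^tg_\alpha(r)\cK\bigl(z+x^*(t)-x^*(t-r)\bigr)\,dr.
\]
Let $t\ge L>0$.
In this formula and in the definition of $\phi(z;c^*)$, separate the integral over $(0,L)$.
In each case the remainder lies in $[0,\kappa f_\alpha(L)]$, by Lemma~\ref{lem:ML}~(i).
Therefore, for every $z\in\bR$,
\[
|u(t,x^*(t)+z)-\phi(z;c^*)|\le\kappa f_\alpha(L)+\|K\|_\infty\sup_{0\le r\le L}|x^*(t)-x^*(t-r)-c^*r|.
\]
We let $t\to+\infty$, using \eqref{eq:goal}, and then let $L\to+\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:dis}

Because the long-time argument does not pass through the monotonicity of $x^*$, it uses very little of the initial datum.
The proofs of \eqref{eq:goal} and Theorem~\ref{thm:converge} need only that $u_0$ is bounded, apart from the normalization $x^*(0)=0$; a different bound changes only the constant in front of $f_\alpha$.
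Thus, under \eqref{K} and \eqref{B}, every front solution with a bounded initial datum has asymptotic speed $c^*$ and converges to $\phi(\,\cdot\,;c^*)$.
This bears on the question about non-monotone data raised in \cite[Section~7]{Ishii}.
It does not settle that question, since we have not shown that such data keep a single threshold crossing.

The argument also uses little of the memory kernel.
In Proposition~\ref{prop:two}, $g_\alpha$ may be replaced by any positive probability density on $(0,+\infty)$, including the density $e^{-r}$ of the classical Amari model.
On the other hand, the proof is by contradiction and gives no rate of convergence.

\end{document}
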